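\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}

\title{Sharp coupling threshold for quantum equipartition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identical $N$-level systems, prepared at different temperatures and joined by a weak contact $\lambda Y\otimes Y$, have been conjectured to spread their populations evenly over the energy shells of the composite system. We prove this conjecture for independent random levels and a Wigner matrix $Y$, and determine its exact range of validity: as $N\to\infty$ and $\lambda\to0$, equipartition occurs {\it if and only if} $\lambda N\to\infty$. Above this threshold the populations obey a golden-rule master equation, and equipartition holds during most of every long time window. Far below it, the peers settle at the arithmetic mean of their initial states. The proof of equipartition extends to any connected network of peers. In a large network each peer reaches a Gibbs state, whatever the shape of the initial distributions.
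\end{abstract}

\maketitle

\section{Introduction}

Experiments with cold atoms and exact numerical studies have made the fate of an isolated quantum system after a quench a central question of statistical physics~\cite{polkovnikov,dalessio}. A clean instance is the thermal contact of two finite bodies of equal size, neither of which can act as a bath for the other. Ponomarev, Denisov and H\"anggi~\cite{pdh} described two such ``peers'', $A$ and $B$, with $N$ levels each, by the Hamiltonian
\begin{equation}
H=h\otimes\mathbf 1+\mathbf 1\otimes h+\lambda\,Y\otimes Y .
\label{eq:two}
\end{equation}
At very small $\lambda$ they found that each peer ends in the arithmetic mean of the two initial Gibbs states, while a larger $\lambda$ gives a common, nearly thermal state. Together with Gemmer~\cite{pdhg}, they traced the second outcome to the hypothesis that the contact equalizes the populations within each energy shell. The evidence for this hypothesis was numerical, and related contacts of low rank have since been found to violate it~\cite{rivas}. Its onset is expected where the coupling matrix elements exceed the level spacing~\cite{pdh}, in line with the transition parameter of coupled chaotic systems~\cite{srivastava}.

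Rigorous results in the spirit of Deutsch~\cite{deutsch} exist for other couplings. Lebowitz and Pastur~\cite{lp} treated a two-level system attached to a random-matrix reservoir, which is made infinite before the coupling is made small. For $H_0+\lambda W$, with $W$ a Wigner matrix on the whole Hilbert space, Erd\H{o}s {\it et al.}~\cite{ehrr} derived relaxation on the time scale $\lambda^{-2}$. Cipolloni, Erd\H{o}s and Henheik~\cite{ceh} recently proved eigenstate thermalization in that model for arbitrary $H_0$, including very small $\lambda$. These theorems do not apply to Eq.~(\ref{eq:two}). A Wigner matrix on the composite space has of order $N^4$ independent entries, whereas $Y\otimes Y$ has of order $N^2$ and commutes with the exchange of the peers. A recent perturbative study of energy transport leaves such factorized couplings for future work~\cite{lichen}.

Here we prove the equipartition hypothesis for the random-matrix contact of Ref.~\cite{pdhg}. The proof covers the entire window $1/N\ll\lambda\ll1$, without loss of powers or logarithms, and we show that the lower end of this window is exact. We also obtain the relaxation law and, for the same contact, the thermalization of many peers conjectured at the end of Ref.~\cite{pdhg}.

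\section{Setup}

We place $M\ge2$ identical peers on the vertices of a connected graph with bonds $\{u,v\}$, and set $H=H_0+\lambda V$ with $\lambda>0$ and
\begin{equation}
H_0=\sum_u h_u,\qquad V=\sum_{\{u,v\}}Y_uY_v .
\end{equation}
Here $h_u$ and $Y_u$ are the same two $N\times N$ matrices $h$ and $Y$, acting on peer $u$. The case $M=2$ is Eq.~(\ref{eq:two}).

The levels $\epsilon_1,\dots,\epsilon_N$ of $h$ are drawn independently from a density $n$. We assume that $n$ vanishes outside $[0,1]$, is positive on $(0,1)$ and has bounded variation. Uniform, semicircular and truncated Gaussian densities all qualify. An integration by parts gives
\begin{equation}
\chi(w)=\int e^{iwx}n(x)\,dx,\qquad |\chi(w)|\le\frac{C}{1+|w|}.
\label{eq:chi}
\end{equation}
In the eigenbasis of $h$ the contact operator is
\begin{equation}
Y_{jk}=N^{-1/2}f(\epsilon_j,\epsilon_k)\,X_{jk},
\end{equation}
with a smooth, symmetric profile $f>0$ on $[0,1]^2$. The real symmetric matrix $X$ is independent of the levels. Its entries $X_{jk}$, $j\le k$, are independent and centered. They follow one fixed law on the diagonal and one, of unit variance, off the diagonal. Both laws have densities and finite moments of all orders. The Gaussian Orthogonal Ensemble (GOE) with $f=1$ gives the contact of Ref.~\cite{pdhg}.

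The $\mathcal N=N^M$ product states $a=(a_1,\dots,a_M)$ have energies $E_a=\sum_u\epsilon_{a_u}$. To a bounded measurable function $g$ on $[0,1]^M$ we assign the diagonal matrix $\hat g$ with entries $g_a=g(\epsilon_{a_1},\dots,\epsilon_{a_M})$. Let $d\mu=\prod_un(x_u)dx_u$, and let $\bar g$ be the {\it shell average} of $g$, that is, its conditional expectation under $\mu$ given $E=\sum_ux_u$. The initial state and the equipartition state are
\begin{equation}
\varrho(0)=\hat r/\Tr\hat r,\qquad \varrho^{\rm eq}=\mathcal N^{-1}\,\bar r(H_0),
\end{equation}
where $r$ is positive and bounded, with $\int r\,d\mu=1$. For two Gibbs states, $\varrho^{\rm eq}$ is the state postulated in Eq.~(6) of Ref.~\cite{pdhg}. We write $\varrho(t)=e^{-iHt}\varrho(0)e^{iHt}$, and $O^\infty$ for the infinite-time average of $e^{-iHt}Oe^{iHt}$.

The symbols $\|O\|$ and $\|O\|_{\rm tr}$ denote the operator norm and the trace norm. With $\tr=\mathcal N^{-1}\Tr$ and $\Ex$ the ensemble average, we also use
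\[
\|O\|_p=(\Ex\tr|O|^p)^{1/p}.
\]
These norms are unitarily invariant and obey H\"older's inequality. Limits refer to $N\to\infty$ with $\lambda=\lambda_N$ and a fixed graph. The constants $c,C>0$ never depend on $N$, $\lambda$ or $t$.

All but a fraction $O(1/N)$ of the pairs of product states involve $2M$ different levels. A variance estimate therefore gives
\begin{equation}
\Ex\Big|\tr\hat g-\int g\,d\mu\Big|\to0 .
\label{eq:lln}
\end{equation}
In particular, $\varrho(0)$ may be replaced by $\hat r/\mathcal N$, with an error that vanishes in mean trace norm.

\section{Equipartition induced by weak coupling}

The golden rule suggests a master equation of the type introduced by Kac~\cite{kac}, with generator
\begin{multline}
(\K g)(x)=2\pi\sum_{\{u,v\}}\int dx_u'dx_v'\,k_{uv}(x,x')\\
\times\delta(E-E')\,[g(x')-g(x)] .
\label{eq:K}
\end{multline}
Here $x'$ agrees with $x$ outside the bond, $E'$ is its total energy, and
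\[
k_{uv}(x,x')=f(x_u,x_u')^2f(x_v,x_v')^2\,n(x_u')n(x_v').
\]
The jump rates are bounded and satisfy detailed balance with respect to $\mu$. Hence $e^{\tau\K}$ is a self-adjoint semigroup on $L^2(\mu)$ that contracts the $L^1(\mu)$ norm and the supremum norm.

\head{Theorem 1.} Suppose that
\begin{equation}
\lambda\to0,\qquad \lambda N\to\infty .
\label{eq:window}
\end{equation}
(a) For every $\tau\ge0$,
\[
\Ex\sum_a\big|\varrho_{aa}(\tau/\lambda^2)-\mathcal N^{-1}(e^{\tau\K}r)_a\big|\to0 .
\]
(b) If $T=T_N$ satisfies $\lambda^2T\to\infty$, then
\[
\Ex\sup_{t_0,\,O}\frac1T\int_{t_0}^{t_0+T}\!\big|\Tr O[\varrho(t)-\varrho^{\rm eq}]\big|\,dt\to0 ,
\]
where $t_0$ is arbitrary and $O$ runs over all observables with $\|O\|\le1$. Moreover, $\Ex\|\varrho^\infty-\varrho^{\rm eq}\|_{\rm tr}\to0$.
\medskip

Part (a) concerns the individual populations, without coarse graining. Part (b) holds simultaneously for all time windows, including those far beyond the Heisenberg time. For two peers and $f=1$ the solution is explicit,
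\begin{equation}
e^{\tau\K}r=\bar r+e^{-2\pi\nu(E)\tau}(r-\bar r),\qquad \nu=n*n .
\end{equation}
Every shell thus relaxes exponentially, at the rate $2\pi\lambda^2\nu(E)$.

\head{Theorem 2.} Let $M=2$, and let the peers start in Gibbs states $\varrho_{\beta_A}$ and $\varrho_{\beta_B}$ with $\beta_A\ne\beta_B$.

(a) If $\lambda N\le K$ for some $K\ge2$, then
\[
\liminf\Ex\sum_a|\varrho^\infty_{aa}-\varrho^{\rm eq}_{aa}|\ge\frac{c}{(K^2\ln K)^2},
\]
with $c>0$ independent of $K$.

(b) If $\lambda N\to0$, then
\[
\Ex\big\|\varrho^\infty-\tfrac12(\varrho_{\beta_A}\otimes\varrho_{\beta_B}+\varrho_{\beta_B}\otimes\varrho_{\beta_A})\big\|_{\rm tr}\to0 .
\]

(c) For every $\lambda>0$, almost surely, the infinite-time average of $\|\Tr_B[\varrho(t)-\varrho^\infty]\|_{\rm tr}^2$ is at most $C/N$.
\medskip

Theorems 1(b) and 2(a), the latter applied to subsequences, show that {\it two weakly coupled peers reach equipartition if and only if $\lambda N\to\infty$}. Above the threshold, Theorem 2(c) adds that the whole reduced density matrix, off-diagonal elements included, is close to its equipartition value at most times.

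For comparison, $\|\varrho(0)\|=O(N^{-2})$ at fixed temperatures, so the lower bound proposed in Eq.~(4) of Ref.~\cite{pdhg} keeps $\lambda$ above a constant. The true threshold is smaller by a factor of order $N$. The parameters quoted there for $N=151$ translate into $\lambda\approx0.024$ and $\lambda N\approx3.6$. The golden-rule width is then {\it smaller} than the level spacing of one peer. This regime is missed if $N\to\infty$ is taken first, but the window (\ref{eq:window}) contains it.

\section{Counting of transition paths}

We start from Wigner's method of counting closed paths~\cite{wigner}. The additional ingredient is a count of the independent energy transfers along a path.

Let $\W$ be the algebra of Fourier transforms of finite complex measures, normed by the total variation of the measure. A smooth extension of $f$ with compact support belongs to it. Put $V(s)=e^{iH_0s}Ve^{-iH_0s}$, and for $g_0,\dots,g_p\in\W$ consider
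\begin{equation}
G(s)=\Ex\tr[\hat g_0V(s_1)\hat g_1\cdots V(s_p)\hat g_p].
\end{equation}
The trace is a sum over closed paths $a^0,a^1,\dots,a^p=a^0$. Step $i$ uses one bond, and it can change only the two indices on that bond. A {\it pattern} $\gamma$ records the bonds used and which of the level indices $a^i_u$ coincide. The number of patterns does not depend on $N$.

Let $\gamma$ contain $d$ distinct indices, labeled $y=1,\dots,d$. Define integer vectors $\Delta_i\in\mathbb Z^d$ by
\[
E_{a^{i-1}}-E_{a^i}=\sum_y\Delta_{i,y}\,\epsilon_y ,
\]
and let $q$ be the dimension of their span. We expand $f$ and the $g_i$ in exponentials and average. The contribution of $\gamma$ becomes
\begin{align}
G_\gamma(s)&=c_\gamma\frac{N(N-1)\cdots(N-d+1)}{N^{M+p}}\,\Phi_\gamma(s),\nonumber\\
\Phi_\gamma(s)&=\int\prod_{y=1}^d\chi\big(\ell_y(s)+\theta_y\big)\,d\kappa_\gamma(\theta).
\label{eq:pattern}
\end{align}
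Here $\ell_y(s)=\sum_i\Delta_{i,y}s_i$, the number $c_\gamma$ is a joint moment of entries of $X$, and $\kappa_\gamma$ is a finite measure. None of these depends on $N$. We call $\gamma$ {\it leading} if $c_\gamma\ne0$ and $d=M+p=M+2q$.

\head{Lemma 1.} (i) For $t\le N^2$,
\[
\int_{[0,t]^p}|G_\gamma(s)|\,ds\le Ct^{p/2}.
\]
If $t\ge1$ and $\gamma$ is not leading, this bound gains the factor $t^{-1/2}\ln^p(2+t)+t^{1/2}/N$.

(ii) The leading patterns correspond one-to-one to pairings of the steps in which partners use the same bond, and the pairs involving any given peer do not cross. In each pair the later step undoes the earlier one. For these patterns $c_\gamma=1$, and $\Phi_\gamma$ is an integrable function of the $p/2$ time differences within the pairs.

\head{Proof.} Form the graph whose vertices are the $d$ indices, with an edge (possibly a loop) for every entry of $X$ that occurs. There are $2p$ factors of $X$, and $c_\gamma=0$ unless each entry occurs at least twice. The graph therefore has at most $p$ edges. It has at most $M$ components, because each peer performs a walk on it. Thus
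\begin{equation}
d\le M+p .
\label{eq:count1}
\end{equation}
This settles the case $t\le1$, so let $t\ge1$.

Call a step {\it fresh} if it reaches an index that has not occurred before. That index has a nonzero coefficient in the vector $\Delta_i$ of this step and a zero coefficient in all earlier ones. The vectors of the fresh steps are therefore linearly independent. Each fresh step brings at most two new indices, so
\begin{equation}
d\le M+2q .
\label{eq:count2}
\end{equation}

Suppose first that $d\le M+2q-1$. Choose $q$ independent forms $\ell_y$, and complete them to a coordinate system by $p-q$ of the times. The Jacobian is a nonzero integer. By Eq.~(\ref{eq:chi}), each chosen form contributes at most $C\ln(2+t)$ to the integral, uniformly in $\theta$. The other factors $\chi$ are bounded by one. Since $N\ge t^{1/2}$, Eq.~(\ref{eq:count1}) gives $N^{d-M-p}\le t^{(d-M-p)/2}$. Hence
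\begin{align*}
\int|G_\gamma|&\le Ct^{(d-M-p)/2}\,t^{p-q}\ln^q(2+t)\\
&\le Ct^{(p-1)/2}\ln^p(2+t).
\end{align*}

Suppose next that $d=M+2q$. Then there are exactly $q$ fresh steps, and each brings two new indices. Split these indices into two families, each containing one index from every fresh step. At fixed times of the other steps, the forms $\ell_y$ of either family are a triangular, volume-preserving transformation of the $q$ fresh times. By the Cauchy--Schwarz inequality between the two families, the integral of $\prod_y|\chi|$ over the fresh times in $\mathbb R^q$ is at most $(\int|\chi|^2)^q$. No logarithm appears, and
\begin{equation}
\int|G_\gamma|\le CN^{2q-p}t^{p-q}=Ct^{p/2}\Big(\frac{t}{N^2}\Big)^{p/2-q}.
\label{eq:heis}
\end{equation}
By Eq.~(\ref{eq:count1}) the last exponent is nonnegative, and it is at least $1/2$ unless $\gamma$ is leading. This proves (i).

For a leading pattern, equality in Eq.~(\ref{eq:count1}) forces the graph to consist of $M$ disjoint trees, one for each peer. Every edge is crossed once in each direction, so $c_\gamma=1$. The $p/2$ fresh steps account for all $p$ first crossings, and each remaining step retraces two edges. The vector $\Delta_i$ of such a step lies in the span of the fresh vectors, because $q=p/2$. The difference vectors of the edges of a forest are linearly independent. Hence the two retraced edges were created by the same fresh step, which defines the pairing.

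A walk around a tree induces a noncrossing pairing of its steps. Conversely, such a pairing determines the walk, which gives the stated correspondence. Partners have opposite vectors $\Delta_i$, so $\Phi_\gamma$ depends only on their time differences. Its integrability is the Cauchy--Schwarz bound above. $\square$
\medskip

For two peers, Eq.~(\ref{eq:heis}) compares $t$ with the Heisenberg time $N^2$ of the composite system. At $t\sim\lambda^{-2}$ this is the origin of the threshold.

\section{Summation of the Dyson series}

Let $U(t)=e^{iH_0t}e^{-iHt}$, with Dyson terms
\[
D_k(t)=(-i\lambda)^k\!\int_{t>s_1>\dots>s_k>0}\!V(s_1)\cdots V(s_k)\,ds
\]
and partial sums $S_m=\sum_{k\le m}D_k$. Lemma 1 gives, for even $p$ and $t\le N^2$,
\begin{equation}
\|D_k(t)\|_p\le C_{k,p}(\lambda^2t)^{k/2}.
\label{eq:Dk}
\end{equation}
These constants are not controlled as $k\to\infty$. We avoid them by halving the time interval, a device from rough-path theory~\cite{lyons,deya}. Dyadic splittings of Dyson series were used for random Schr\"odinger operators in Ref.~\cite{bdh}. The propagator and the Dyson terms of an interval $[t_0,t_0+t]$ are conjugate under $e^{iH_0t_0}$ to those of $[0,t]$, so they have the same norms.

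\head{Lemma 2.} For $t\le\min(N^2,\lambda^{-2})$,
\[
R(t):=\|U(t)-S_2(t)\|_2\le C(\lambda^2t)^{3/2}.
\]
Consequently, for all $t\le N^2$,
\begin{equation}
\|U(t)-1\|_2^2\le C\lambda^2t .
\label{eq:short}
\end{equation}

\head{Proof.} Let $2t\le\min(N^2,\lambda^{-2})$ and $\sigma=\lambda^2t$. Unprimed quantities refer to $[0,t]$ and primed ones to $[t,2t]$. Splitting the time integrals gives
\begin{multline*}
U(2t)-S_2(2t)=U'(U-S_2)+(U'-S_2')S_2\\
+D_1'D_2+D_2'D_1+D_2'D_2 .
\end{multline*}
By Eq.~(\ref{eq:Dk}), the second line has norm at most $C\sigma^{3/2}$. H\"older's inequality and interpolation give
\begin{align*}
&\|(U'-S_2')(D_1+D_2)\|_2\\
&\quad\le\|U'-S_2'\|_{12/5}\,\|D_1+D_2\|_{12}\\
&\quad\le C\sigma^{1/2}R(t)^{3/4}\|U'-S_2'\|_6^{1/4}\le\tfrac14R(t)+C\sigma^2 .
\end{align*}
The last step uses $\|U'-S_2'\|_6\le C$ and Young's inequality. Therefore
\[
R(2t)\le\tfrac94R(t)+C\sigma^{3/2}.
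\]
We iterate this toward smaller times. The resulting geometric series converges, since $9/4<2^{3/2}$. The remainder $(9/4)^jR(2^{-j}t)$ vanishes as $j\to\infty$, since $R(t)=O(t^3)$ at fixed $N$. Equation~(\ref{eq:short}) follows from Eq.~(\ref{eq:Dk}) when $\lambda^2t\le1$, and from unitarity otherwise. $\square$
\medskip

The leading patterns are summed by the ladder argument of van Hove and Spohn~\cite{vanhove,spohn}. Define
\[
(Q_wg)(x)=\sum_{\{u,v\}}\int dx_u'dx_v'\,k_{uv}(x,x')\,e^{iw(E-E')}g(x').
\]
When $f^2$ and $g$ are expanded in exponentials, the two integrals produce two translates of $\chi(-w)$. Since $\chi\in L^2$, the following operators are bounded on $\W$:
\begin{gather*}
\K_{\rm l}g=-g\int_0^\infty\!Q_w1\,dw,\qquad
\K_{\rm r}g=-g\int_{-\infty}^0\!Q_w1\,dw,\\
\K_{\rm lr}g=\int_{-\infty}^\infty Q_wg\,dw .
\end{gather*}
Fourier inversion, applied to a convolution of two $L^2$ functions, gives $\K_{\rm l}+\K_{\rm r}+\K_{\rm lr}=\K$.

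For $k+k'=2m$, let $g_{kk'}$ be $\tau^m/m!$ times the sum of all products of $m$ of these operators, applied to $g$, whose subscripts contain $k$ letters l and $k'$ letters r in total. For odd $k+k'$, put $g_{kk'}=0$. Then
\begin{equation}
\|g_{kk'}\|_\W\le\frac{(C\tau)^m}{m!}\|g\|_\W,\qquad\sum_{k,k'}g_{kk'}=e^{\tau\K}g .
\label{eq:gkk}
\end{equation}

\head{Lemma 3.} Assume (\ref{eq:window}), and let $t=\tau/\lambda^2$ and $g\in\W$. The diagonal part $Z=\diag(D_k\hat gD_{k'}^\dagger)$ satisfies $\|Z-\hat g_{kk'}\|_2\to0$.

\head{Proof.} We first compute $\Ex\tr(\hat\varphi Z)$ for $\varphi\in\W$. By Lemma 1(i) and (\ref{eq:window}), only leading patterns survive. For each pair of steps $i<i'$, use the variables $w=s_i-s_{i'}$ and $\sigma=\lambda^2s_i\in[0,\tau]$. The Jacobian cancels the prefactor $\lambda^{2m}$. As $\Phi_\gamma$ is integrable in the $w$'s and independent of the $\sigma$'s, dominated convergence lets us take $\lambda\to0$ in the time-ordering constraints.

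In this limit, steps from different pairs are ordered by their $\sigma$'s. Two partners on the same side of $\hat g$ must then be neighbors. The pair with the largest $\sigma$ thus occupies one of three outermost positions:
\begin{itemize}
\item the two leftmost places, with $w>0$;
\item the two rightmost places, with $w<0$;
\item the leftmost and the rightmost place, with $w$ unrestricted.
\end{itemize}
We sum over its bond, average over its two new levels and integrate over $w$. Including the factors $\mp i$, this applies $\K_{\rm l}$, $\K_{\rm r}$ or $\K_{\rm lr}$, respectively, to the weight of the remaining steps. We remove the pair and repeat.

Every sequence of such choices gives exactly one leading pattern and one ordering of the $\sigma$'s, of volume $\tau^m/m!$. Hence
\[
\Ex\tr(\hat\varphi Z)\to\int\varphi\,g_{kk'}\,d\mu .
\]

Next, $\|Z\|_2^2$ is a sum over paths of twice the length that return to $a^0$ halfway. They form a subset of the patterns, so Lemma 1 applies again. A closed walk on a tree crosses every edge an even number of times. In a leading pattern, therefore, no pair links the two halves, and the halves share only the indices of $a^0$. At fixed energies of $a^0$, the preceding computation applies to each half separately. It gives $g_{kk'}$ and its complex conjugate, so $\|Z\|_2^2\to\int|g_{kk'}|^2d\mu$. Expanding $\|Z-\hat g_{kk'}\|_2^2$ and using Eq.~(\ref{eq:lln}) completes the proof. $\square$

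\section{Thermal equilibration above the threshold}

\head{Proof of Theorem 1(a).} Fix $\tau>0$ and put $t=\tau/\lambda^2$, so that $t\le N^2$ for large $N$. Lemma 3 with $g=1$ and $k=k'$ gives
\begin{equation}
\limsup\|D_k(t)\|_2\le b_k(\tau):=\big[(C\tau)^k/k!\big]^{1/2}.
\label{eq:bk}
\end{equation}
Divide $[0,t]$ into $J\ge\tau$ equal intervals $[t_{j-1},t_j]$, and mark the quantities of the $j$th interval by $(j)$. Splitting the time integrals, we obtain
\begin{multline*}
U(t_j)-S_m(t_j)=U^{(j)}\big[U(t_{j-1})-S_m(t_{j-1})\big]\\
+\sum_{k=0}^m\big[U^{(j)}-S^{(j)}_{m-k}\big]D_k(t_{j-1}).
\end{multline*}
For $m-k\ge2$, Lemma 2 and Eq.~(\ref{eq:bk}) bound the $\limsup$ of $\|U^{(j)}-S^{(j)}_{m-k}\|_2$ by $C(\tau/J)^{3/2}$, uniformly in $m-k$. For $m-k\le1$ it is bounded by $C$. Summing over $j$ gives
\begin{multline*}
\limsup\|U(t)-S_m(t)\|_1\le C\tau^{3/2}J^{-1/2}\sum_kb_k(\tau)\\
+CJ\,[b_{m-1}(\tau)+b_m(\tau)].
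\end{multline*}
Letting $m\to\infty$ and then $J\to\infty$ shows that the left side vanishes as $m\to\infty$. The same holds in the norm $\|\cdot\|_{4/3}$ by interpolation, because $\limsup\|U-S_m\|_2\le1+\sum_kb_k$.

For $g\in\W$ we now have
\begin{multline*}
\|U\hat gU^\dagger-S_m\hat gS_{m'}^\dagger\|_1\le\sup|g|\,\big(\|U-S_m\|_1\\
+\|S_m\|_4\|U-S_{m'}\|_{4/3}\big).
\end{multline*}
We take $N\to\infty$, then $m'\to\infty$, and finally $m\to\infty$. The matrices $U\hat gU^\dagger$ and $e^{-iHt}\hat ge^{iHt}$ have the same diagonal, and taking the diagonal contracts $\|\cdot\|_1$. Lemma 3 and Eq.~(\ref{eq:gkk}) therefore yield
\begin{equation}
\big\|\diag(e^{-iHt}\hat ge^{iHt})-\widehat{e^{\tau\K}g}\big\|_1\to0 .
\label{eq:kin}
\end{equation}
Both evolutions are contractions in $L^1$, and $\W$ is dense in $L^1(\mu)$. With Eq.~(\ref{eq:lln}), this extends Eq.~(\ref{eq:kin}) to all bounded $g$. The choice $g=r$ proves (a). $\square$

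\head{Proof of Theorem 1(b).} We first show that $e^{\tau\K}g\to\bar g$ in $L^2(\mu)$ as $\tau\to\infty$, for bounded $g$. By the spectral theorem, the limit $g_*$ is the projection of $g$ onto the kernel of $\K$, and it is bounded. Its Dirichlet form vanishes. Since $f,n>0$, it is constant along almost every segment of the open cube in the direction of an allowed exchange. Thus $(\partial_u-\partial_v)g_*=0$ in the sense of distributions, for every bond. The graph is connected and the shells are convex, so $g_*$ is a function of $E$. All such functions lie in the kernel, whence $g_*=\bar g$.

Write $r=\bar r+z$. The first part is almost conserved. Indeed, for a Lipschitz function $F$, expansion in the eigenbases of $H$ and $H_0$ gives
\[
\|F(H)-F(H_0)\|_2\le\mathrm{Lip}(F)\,\lambda\|V\|_2 ,
\]
and $\|V\|_2\le C$ by Eqs.~(\ref{eq:pattern}) and (\ref{eq:count1}). The matrix $F(H)$ is conserved, and Lipschitz functions approximate $\bar r$ in $L^2(\mu)$. Hence $\lambda\to0$ alone implies
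\begin{equation}
\Ex\sup_t\tr\big|e^{-iHt}\bar r(H_0)e^{iHt}-\bar r(H_0)\big|^2\to0 .
\label{eq:cons}
\end{equation}

For the second part, we pass from finite to arbitrary times as in proofs of quantum ergodicity~\cite{zelditch}. Let $\hat z(t)=e^{-iHt}\hat ze^{iHt}$ and $\Gamma_N(t)=\tr[\hat z\,\hat z(t)]$. This function is real, even and uniformly bounded. By Eqs.~(\ref{eq:kin}) and (\ref{eq:lln}), $\Gamma_N(\tau/\lambda^2)$ converges in mean to
\[
\Gamma(\tau)=\int z\,e^{|\tau|\K}z\,d\mu ,
\]
which tends to zero as $|\tau|\to\infty$ because $\bar z=0$.

Regard matrices as vectors with the scalar product $\tr O^\dagger O'$. Let $P$ be the average of the rank-one operators $|\hat z(t))(\hat z(t)|$ over a window of length $T_0=L/\lambda^2$. Its operator norm is at most its Hilbert--Schmidt norm. For $\|O\|\le1$ this gives
\begin{multline*}
\frac1{T_0}\int_{t_0}^{t_0+T_0}|\tr O\hat z(t)|\,dt\le\|P\|^{1/2}\\
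\le\Big[\frac1{T_0^2}\int_0^{T_0}\!\!\int_0^{T_0}\Gamma_N(t-t')^2dt\,dt'\Big]^{1/4}.
\end{multline*}
The right side depends on neither $t_0$ nor $O$. By dominated convergence its mean vanishes as $N\to\infty$ and then $L\to\infty$.

A window of length $T\ge T_0$ is covered by at most $2T/T_0$ windows of length $T_0$. Together with Eq.~(\ref{eq:cons}), this proves the first claim. Averaging over consecutive windows and taking the supremum over $O$ proves the second. $\square$

\section{Two peers below the threshold}

Let $M=2$ and $H\Psi_\alpha=\mathcal E_\alpha\Psi_\alpha$. Let $\Pi$ be the probability law of $\omega=\mathcal E_\alpha-E_a$, when $(\alpha,a)$ is chosen with weight $N^{-2}|\langle a|\Psi_\alpha\rangle|^2$ and the ensemble is averaged. Then
\[
\|U(t)-1\|_2^2=2\int(1-\cos\omega t)\,d\Pi .
\]
The average of $1-\cos\omega t$ over $0\le t\le2/\eta$ is at least $1/2$ when $|\omega|\ge\eta$. Equation~(\ref{eq:short}) therefore implies
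\begin{equation}
\Pi(|\omega|\ge\eta)\le C\lambda^2/\eta,\qquad\eta\ge2/N^2 .
\label{eq:tail}
\end{equation}

\head{Proof of Theorem 2(a).} The idea is that a shell with $L$ states has a statistical imbalance of relative size $L^{-1/2}$. By Eq.~(\ref{eq:tail}), only a fraction of order $(\lambda N)^2\ln L/L$ of its weight leaks out. For large $L$ the imbalance survives.

Keep $z=r-\bar r$, and set $z_s(x_1,x_2)=z(x_1,x_2)+z(x_2,x_1)$. With $\beta^\pm=(\beta_A\pm\beta_B)/2$ and $\Sigma=x_1-x_2$, the symmetric part of $r$ is proportional to $e^{-\beta^+E}\cosh\beta^-\Sigma$. This is not a function of $E$ alone, so $\int z_s^2d\mu>0$.

Fix $L\ge2$, and take $N\ge L$. Divide the energy axis into cells $I$ of width $\delta=L/N^2$, with an independent, uniformly distributed offset. Define
\[
\zeta_I=z_s\,\mathbf 1_{\{x_1+x_2\in I\}},\qquad Z_I=\sum_{j<k}\zeta_I(\epsilon_j,\epsilon_k),
\]
and let $F=\operatorname{sgn}Z_I$ on $I$. Then
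\begin{equation}
\tr[\hat zF(H_0)]=N^{-2}\sum_I|Z_I|+O(1/N).
\label{eq:signal}
\end{equation}

We estimate the moments of $Z_I$ at a fixed offset. Since $\bar z=0$, we have $\int\zeta_I\,d\mu=0$. Two terms of $Z_I$ that share one index have the covariance $\Ex\,(\Ex[\zeta_I|\epsilon_j])^2\ge0$. Hence
\[
\Ex Z_I^2\ge\binom N2\int\zeta_I^2\,d\mu .
\]
In $\Ex Z_I^4$ the four index pairs form a multigraph, and the average factorizes over its components. A component consisting of one pair, used once, gives zero, so at most two components remain. Integrating along a spanning tree bounds the total contribution of a component with $d\ge2$ vertices by
\[
CN^d\delta^{d-1}=CL(L/N)^{d-2}\le CL .
\]
Thus $\Ex Z_I^4\le CL^2$, and H\"older's inequality gives
\[
\Ex|Z_I|\ge\frac{(\Ex Z_I^2)^{3/2}}{(\Ex Z_I^4)^{1/2}}\ge\frac{cN^3}{L}\Big(\int\zeta_I^2d\mu\Big)^{3/2}.
\]
At most $4/\delta$ cells meet $[0,2]$, and the integrals $\int\zeta_I^2d\mu$ add up to $\int z_s^2d\mu$. By convexity, the mean of Eq.~(\ref{eq:signal}) is at least $cL^{-1/2}-O(1/N)$.

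We now replace $F(H_0)$ by the conserved observable $F(H)$. The difference is
\[
N^{-2}\sum_{a,\alpha}z_a|\langle a|\Psi_\alpha\rangle|^2[F(E_a)-F(\mathcal E_\alpha)].
\]
Two energies at distance $|\omega|$ fall into different cells with probability $\min(1,|\omega|/\delta)$. By Eq.~(\ref{eq:tail}), the mean modulus of the difference is at most
\[
\frac C\delta\int_0^\delta\Pi(|\omega|\ge\eta)\,d\eta\le\frac{CK^2\ln L}{L}.
\]
Choose $L=C_1K^4\ln^2K$, with $C_1$ large and independent of $K$. Since $F(H)$ is conserved and $\|F(H)\|\le1$, we obtain for large $N$
\[
\|\hat z^\infty\|_2\ge\Ex\tr[\hat zF(H)]\ge\frac{c}{K^2\ln K}.
\]
Time averaging is an orthogonal projection, so Eq.~(\ref{eq:cons}) gives
\[
\Ex\Tr\hat z(\varrho^\infty-\varrho^{\rm eq})=\|\hat z^\infty\|_2^2+o(1).
\]
As $\hat z$ is diagonal and bounded, the claim follows. $\square$
\medskip

Parts (b) and (c) need the absence of degenerate gaps, which was assumed in Ref.~\cite{pdh}. We show that, almost surely, {\it the sums $\mathcal E_\alpha+\mathcal E_{\alpha'}$ with $\alpha\le\alpha'$ are all different}.

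Fix levels whose sums $\epsilon_j+\epsilon_k$, $j\le k$, are distinct, as is almost surely the case. Then $H_0$ is nondegenerate within each parity sector of the exchange $A\leftrightarrow B$. For small $X$, the first-order shifts are $\lambda(Y_{jj}Y_{kk}\pm Y_{jk}^2)$ for $j<k$, and $\lambda Y_{jj}^2$ for $j=k$. The sums of two such shifts are pairwise different polynomials in $X$. The property therefore holds for a small multiple of a generic $X$. The product of the squared differences of all the sums is symmetric in the eigenvalues, and hence is a polynomial in $X$. It does not vanish identically, so it is almost surely nonzero. In particular, the spectrum of $H$ is simple.

\head{Proof of Theorem 2(b).} Every $\Psi_\alpha$ has definite parity, so the antisymmetric part of $\hat r$ has zero time average, as noted in Ref.~\cite{pdh}. Let $r_s$ be the symmetric part of $r$. Let $F(E)$ be the value of $r_s$ at the product state whose energy is nearest to $E$. Then $F(H_0)=\hat r_s$.

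Fix $\xi\in(0,1)$. The difference of two distinct pair sums has a density bounded by $\sup n$. By a union bound, the mean fraction of states $a$ with another pair sum within $2\xi/N^2$ of $E_a$ is at most $C\xi$. For all other states, $F(\mathcal E_\alpha)=F(E_a)$ whenever $|\omega|<\xi/N^2$. Thus
\[
\|F(H)-\hat r_s\|_2^2\le C\xi+C\,\Pi(|\omega|\ge\xi/N^2).
\]
Because $\|U(jt)-1\|_2\le j\|U(t)-1\|_2$ for integer $j$, the argument leading to Eq.~(\ref{eq:tail}) bounds the last probability by $C(\lambda N/\xi)^2$. Let $N\to\infty$ and then $\xi\to0$. Since $F(H)$ is conserved, $\|\hat r_s^\infty-\hat r_s\|_2\to0$. This is the claim. $\square$

\head{Proof of Theorem 2(c).} We follow Ref.~\cite{lpsw}. For nondegenerate gaps, the time average of the squared Hilbert--Schmidt norm of $\Tr_B[\varrho(t)-\varrho^\infty]$ equals
\[
\sum_{\alpha\ne\alpha'}|\langle\Psi_\alpha|\varrho(0)|\Psi_{\alpha'}\rangle|^2\,\big\|\Tr_B|\Psi_\alpha\rangle\langle\Psi_{\alpha'}|\big\|_{\rm HS}^2 .
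\]
The last factor is at most one, so the sum is at most $\Tr\varrho(0)^2\le C/N^2$. Passing to the squared trace norm costs a factor $N$. $\square$

\section{Thermal equilibration of many peers}

The state $\varrho^{\rm eq}$ gives all peers the same reduced state, but that state need not be exactly canonical. For two Gibbs peers, $\bar r$ is proportional to $e^{-\beta^+E}$ times the shell average of $\cosh\beta^-\Sigma$, with $|\Sigma|\le1$. The limiting populations therefore differ from the Gibbs weights at $\beta^+$ by a factor between $1/\cosh\beta^-$ and $\cosh\beta^-$. For many peers the deviation from a Gibbs state disappears, and the initial states need not be thermal.

\head{Corollary.} Let $r=\prod_ur_u(x_u)$ with $\int r_un\,dx=1$, and fix the mean energy per peer,
\[
e=M^{-1}\sum_u\int x\,r_u(x)n(x)\,dx\in(0,1).
\]
Choose $\beta$ so that the probability density $n_\beta\propto e^{-\beta x}n(x)$ has mean $e$. Under (\ref{eq:window}), the time-averaged reduced state $\varrho_u^\infty$ of any peer satisfies
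\[
\lim_{M\to\infty}\limsup_{N\to\infty}\Ex\Big\|\varrho_u^\infty-\frac{e^{-\beta h}}{\Tr e^{-\beta h}}\Big\|_{\rm tr}=0,
\]
uniformly in the connected graph and in the $r_u$.

\head{Proof.} Let $\pi(x)$ be the one-peer marginal density of the measure $\bar r\,d\mu$. By the variance estimate behind Eq.~(\ref{eq:lln}), the reduced state of $\varrho^{\rm eq}$ is asymptotically the diagonal matrix with entries $\pi(\epsilon_j)/[Nn(\epsilon_j)]$. Theorem 1(b) then bounds the inner limit by $\int|\pi-n_\beta|\,dx$.

What remains is the classical equivalence of ensembles~\cite{df}. The measures $\mu$ and $n_\beta^{\otimes M}$ have the same conditional laws given $E$. Hence
\[
\pi(x)=n_\beta(x)\Big\langle\frac{n_\beta^{*(M-1)}(E-x)}{n_\beta^{*M}(E)}\Big\rangle ,
\]
where the brackets average over the initial total energy. This energy has mean $Me$ and variance at most $M/4$.

Standardized convolution powers of a bounded density with finite variance converge uniformly to the Gaussian density~\cite{feller}. The ratio therefore tends to one, uniformly for $x\in[0,1]$ and $|E-Me|\le L\sqrt M$. By Chebyshev's inequality, the remaining energies contribute at most $1/(2L^2)$ to $\int|\pi-n_\beta|\,dx$. Let $M\to\infty$ and then $L\to\infty$. $\square$

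\section{Summary and outlook}

For peers with independent random levels and a factorized random-matrix contact, equipartition within energy shells follows from the unitary dynamics. Two peers reach it, on the time scale $\lambda^{-2}$, exactly when $\lambda N\to\infty$. At any bounded $\lambda N$, a conserved observable keeps a memory of the initial temperature difference. As $\lambda N\to0$, the arithmetic-mean state takes over. The condition $\lambda N\to\infty$ is also sufficient for any fixed connected network, and the peers of a large network become canonical.

These results have limits. Theorem 1 gives no rate of convergence in $N$, and it makes no statement about every single eigenvector, as Ref.~\cite{ceh} does for a full Wigner coupling. The necessity of the threshold is proved for two peers only. Independence of the levels enters through Eq.~(\ref{eq:pattern}) and through the estimates below the threshold, so rigid spectra, such as those of the GOE, are not covered. Nor are the spin clusters of Ref.~\cite{pdhg}. For such deterministic systems, Lemma 2 and the summation of the Dyson series would carry over once the moment bounds (\ref{eq:Dk}) and the limits of Lemma 3 were established. Establishing them remains an open problem.

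\begin{thebibliography}{99}
\bibitem{polkovnikov} A. Polkovnikov, K. Sengupta, A. Silva, and M. Vengalattore, Rev. Mod. Phys. {\bf 83}, 863 (2011).
\bibitem{dalessio} L. D'Alessio, Y. Kafri, A. Polkovnikov, and M. Rigol, Adv. Phys. {\bf 65}, 239 (2016).
\bibitem{pdh} A. V. Ponomarev, S. Denisov, and P. H\"anggi, Phys. Rev. Lett. {\bf 106}, 010405 (2011).
\bibitem{pdhg} A. V. Ponomarev, S. Denisov, P. H\"anggi, and J. Gemmer, {\it Quantum thermal equilibration from equipartition}, EPL {\bf 98}, 40011 (2012).
\bibitem{rivas} A. M. F. Rivas, E. G. Vergini, L. Ermann, and G. G. Carlo, arXiv:2611.41332.
\bibitem{srivastava} S. C. L. Srivastava, S. Tomsovic, A. Lakshminarayan, R. Ketzmerick, and A. B\"acker, Phys. Rev. Lett. {\bf 116}, 054101 (2016); J. J. Pulikkottil {\it et al.}, arXiv:2204.07561.
\bibitem{deutsch} J. M. Deutsch, Phys. Rev. A {\bf 43}, 2046 (1991).
\bibitem{lp} J. L. Lebowitz and L. Pastur, J. Phys. A {\bf 37}, 1517 (2004); J. L. Lebowitz, A. Lytova, and L. Pastur, arXiv:0711.2356.
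\bibitem{ehrr} L. Erd\H{o}s, J. Henheik, J. Reker, and V. Riabov, arXiv:2310.06677.
\bibitem{ceh} G. Cipolloni, L. Erd\H{o}s, and J. Henheik, arXiv:2607.02446.
\bibitem{lichen} T. Li and R. Chen, arXiv:2606.09308.
\bibitem{kac} M. Kac, in {\it Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability} (University of California Press, Berkeley, 1956), Vol.~3, p.~171.
\bibitem{wigner} E. P. Wigner, Ann. Math. {\bf 62}, 548 (1955).
\bibitem{lyons} T. J. Lyons, Rev. Mat. Iberoam. {\bf 14}, 215 (1998).
\bibitem{deya} A. Deya and R. Schott, J. Funct. Anal. {\bf 265}, 594 (2013).
\bibitem{bdh} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2502.02566.
\bibitem{vanhove} L. van Hove, Physica {\bf 21}, 517 (1955).
\bibitem{spohn} H. Spohn, J. Stat. Phys. {\bf 17}, 385 (1977).
\bibitem{zelditch} S. Zelditch, Commun. Math. Phys. {\bf 177}, 507 (1996).
\bibitem{lpsw} N. Linden, S. Popescu, A. J. Short, and A. Winter, Phys. Rev. E {\bf 79}, 061103 (2009).
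\bibitem{df} P. Diaconis and D. A. Freedman, J. Theor. Probab. {\bf 1}, 381 (1988).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~XV.5.
\end{thebibliography}

\end{document}
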